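# Competition for Wireless Users Who Cannot Split: The Exact Limit of Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wireless providers that compete for users, each of whom can connect to only one provider. The users of a provider may interfere with each other in any way, so that every provider has an arbitrary convex rate region. For every $\alpha\ge0$ we determine the largest fraction $\kappa_\alpha$ of the optimal $\alpha$-fair mean rate that can be guaranteed without exponential communication. For proportional fairness it is $1/e$. A decentralized primal-dual algorithm, followed by random time sharing, comes arbitrarily close to $\kappa_\alpha$. Any larger fraction requires exponentially many bits and is also NP-hard to achieve. For utilities with relative risk aversion at most one, selfish behavior reaches the same limit. Direct competition among providers guarantees exactly $1/4$, but if each provider's airtime is divided at random among enough competing resellers, every equilibrium guarantees $1/e-\varepsilon$.

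## I. Introduction

A wireless user usually has several providers within reach and is served by one of them. Gajić, Huang, and Rimoldi [1] showed that price competition leads to a social optimum when resources are orthogonal, demand is elastic, and users may split their demand among providers. They also gave a decentralized algorithm that finds this optimum. They closed with two questions: what is lost when users cannot split, and what happens when users interfere with each other?

The two questions are linked. With orthogonal resources and generic channels, the number of users who split is smaller than the number of providers [1]. This fails once a provider can serve several users on the same resource. Every user may then want to split, and choosing one provider per user becomes a combinatorial problem that involves the whole network.

In this work we forbid splitting and allow arbitrary interference among the users of each provider. We ask how close to the social optimum any market or algorithm can get, and whether competition gets that close. Our contributions are the following.

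- *Exact Limit of Efficiency:* For every fairness parameter $\alpha$ we find the optimal guarantee $\kappa_\alpha$ in closed form. The impossibility result is unconditional and applies to all protocols.
- *Rounding by Random Time Sharing:* An allocation that gives each user one provider only on average can be turned into one that always does so. Each user does at least as well in expectation as if its rates were multiplied by $\kappa_\alpha$.
- *Optimal Guarantee at Every Equilibrium:* Under the elasticity condition of [1], all equilibria of a two-stage game among resellers come arbitrarily close to the optimal guarantee $1/e$.
- *Primal-Dual Algorithm:* The limit is approached in polynomially many rounds, and no provider has to communicate its rate region.

Section II states the model and the main theorem. Section III develops the rounding, Section IV analyzes competition, and Section V gives the algorithm. Section VI proves the matching impossibility results. Sections VII–IX contain discussion, related work, and conclusions.

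## II. Problem Formulation

### A. Network model

There are $I$ users and $J$ providers. Provider $j$ chooses a vector $r^j$ from its rate region $R_j\subset\mathbb R_+^I$. Given the *profile* $r=(r^1,\dots,r^J)$, user $i$ connects to one provider and obtains
$$y_i=\max_j r^j_i .$$
Its utility is $u_i(y_i)$, and the welfare is $W=\sum_i u_i(y_i)$. We write $\bar r_i>0$ for the largest rate that any provider can give to user $i$.

**Example 1.** With orthogonal resources as in [1], $R_j=\{r\ge0:\sum_i r_i/c_{ij}\le Q_j\}$, where $Q_j$ is the supply and $c_{ij}$ the channel quality.

**Example 2.** A provider has a list of transmission modes, such as beam patterns or power settings. Each mode yields a rate vector that reflects the interference among the users it serves. The region *generated* by these vectors consists of all nonnegative vectors dominated by a convex combination of them.

Logarithmic utilities have no natural zero, so we measure losses in rates. Let
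$$\mathrm{OPT}(\kappa)=\max_r\sum_i u_i(\kappa y_i)$$
be the optimal welfare after all regions are scaled by $\kappa$.

### B. Model assumptions

Let $\varphi_\alpha(t)=t^{1-\alpha}/(1-\alpha)$ for $\alpha\ne1$, and $\varphi_1(t)=\ln t$. These are the $\alpha$-fair utilities [2]. We drop the subscript when it is clear.

**Assumption 1** *(Rate regions).* Each $R_j$ is nonempty, compact, convex, and closed under decreasing coordinates toward zero.

Convexity says that a provider can share time between two schedules. By downward closure, we can always take an optimal profile in which each user has a positive rate from at most one provider.

**Assumption 2** *(Utility functions).* Each $u_i:[0,\infty)\to\mathbb R$ is continuous and nondecreasing. On $(0,\infty)$ it equals $h_i\circ\varphi_\alpha$ for some convex $h_i$.

For a smooth increasing utility, this says that the relative risk aversion $-tu_i''(t)/u_i'(t)$ is at most $\alpha$. The elasticity condition of [1] is therefore covered by $\alpha=1$. The assumption also holds for $w_i\varphi_\alpha(\max\{t,b_i\})$, which describes a user with a free fallback connection of rate $b_i>0$.

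### C. Main result

For positive weights $w_i$ that sum to one, the *$\alpha$-fair mean rate* is
$$M=\varphi_\alpha^{-1}\Big(\sum_i w_i\varphi_\alpha(y_i)\Big).$$
It is the arithmetic, geometric, and harmonic mean for $\alpha=0,1,2$. Let $M^*$ be its maximum over profiles. Define
$$
\kappa_\alpha=\begin{cases}
\big(1-(1-\alpha)e^{\alpha-1}\big)^{1/(1-\alpha)}, & 0\le\alpha<1,\\
1/e, & \alpha=1,\\
\alpha^{-\alpha/(\alpha-1)}, & \alpha>1 .
\end{cases}
$$

In a *protocol*, weights and utilities are public and $R_j$ is known only to provider $j$. The parties exchange messages, may randomize, and finally choose a profile. Local computation is unrestricted.

**Theorem 1.** *Fix $\alpha\ge0$ and $0<\varepsilon<1-\kappa_\alpha$.*

*(a) There is a protocol with $\mathbb E M\ge(\kappa_\alpha-\varepsilon)M^*$ on every network. It exchanges a number of bits polynomial in $I$ and $J$, together with $O(IJ)$ rate values.*

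*(b) For some fixed $J$, every protocol that guarantees $\mathbb E M\ge(\kappa_\alpha+\varepsilon)M^*$ exchanges $2^{\Omega(I)}$ bits in the worst case, even with equal weights.*

*(c) It is NP-hard to find a profile with $M\ge(\kappa_\alpha+\varepsilon)M^*$, even with equal weights and with each region generated by a constant number of $0/1$ vectors.*

Both directions of the proof use two constants. Put $(\tau,c)=(1,e^{\alpha-1})$ if $\alpha\le1$, and $(\tau,c)=(1/\alpha,\alpha^\alpha)$ if $\alpha\ge1$. Direct calculation gives
$$\varphi(\kappa_\alpha)=\varphi(\tau)-c\tau,\qquad \int_0^\tau-\ln(ct^\alpha)\,dt=1. \tag{1}$$

## III. Social Optimum

### A. Lotteries over plans

A *plan* of provider $j$ is a pair $(S,r)$, where $S$ is a set of users and $r\in R_j$. A *lottery* consists of a finitely supported distribution $\xi_j$ over plans for each provider, such that
$$x_{ij}=\Pr_{\xi_j}[i\in S]\quad\text{satisfies}\quad\sum_j x_{ij}\le1\quad\text{for all } i.$$

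If each provider simply drew one plan, a constant fraction of the users could be left unserved. This is fatal for $\alpha\ge1$. Instead, each provider will cut its airtime into slices of widely different lengths and draw a new plan for each slice.

### B. Choosing the slices

A *slicing* is a random sequence $a_1,a_2,\ldots\ge0$ with $\sum_n a_n\le1$. Let $N(t)$ be the number of slices longer than $t$. For $x\in(0,1]$ and $t>0$ put
$$F_x(t)=\mathbb E\,(1-x)^{N(t)},$$
with $0^0=1$. If every slice is marked independently with probability $x$, then $F_x$ is the distribution function of the length of the longest marked slice, taken to be zero if none is marked.

**Lemma 2.** *For every $\alpha\ge0$ there is a slicing with all $a_n\le\tau$ such that*
$$\int_0^\tau t^{-\alpha}F_x(t)^{1/x}\,dt\le c\tau\qquad\text{for all }x\in(0,1]. \tag{2}$$

*Proof for $\alpha=1,2,3,\dots$* First let $\alpha=1$. Cut off a uniformly random fraction of the airtime, then a uniformly random fraction of the remainder, and so on. This is the Poisson–Dirichlet partition [3].

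Let $g(s)=F_x(1/s)$. The function $g$ is nonincreasing and equals $1$ for $s\le1$. For $s>1$, conditioning on the first cut gives
$$s\,g(s)=\int_{s-1}^s g+(1-x)\int_0^{s-1}g .$$
Hence $sg'(s)=-xg(s-1)\le-xg(s)$, and so $F_x(t)\le t^x$.

For a larger integer $\alpha$, divide the airtime into $\alpha$ equal parts and cut each independently in this way. Then $F_x(t)^{1/x}\le(\alpha t)^\alpha=ct^\alpha$ for $t\le\tau$, which proves (2). ∎

The remaining values of $\alpha$ need a different construction, given in Appendix A.

### C. Rounding a lottery

Independently of the others, provider $j$ draws a slicing from Lemma 2. It then draws independent plans $(S^{(n)},r^{(n)})$ from $\xi_j$ and offers the rate vector $r^j=\sum_n a_nr^{(n)}$. This vector lies in $R_j$ by Assumption 1. Each user takes its best offer.

**Theorem 3.** *Under Assumptions 1 and 2, every user $i$ satisfies*
$$\mathbb E\,u_i(y_i)-u_i(0)\ \ge\ \sum_j\mathbb E_{(S,r)\sim\xi_j}\Big[\mathbb 1_{i\in S}\big(u_i(\kappa_\alpha r_i)-u_i(0)\big)\Big].$$

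*Proof.* Fix $i$, write $x_j=x_{ij}$, and ignore providers with $x_j=0$. Let $B_j$ be the length of the longest slice of provider $j$ whose plan contains $i$, breaking ties by index. Let $\rho_j$ be the rate of $i$ in that plan. If there is no such slice, set $B_j=0$ and draw $\rho_j$ from the law of $r_i$ under $\xi_j$ given $i\in S$.

In either case $\rho_j$ has this conditional law and is independent of $B_j$. Also $y_i\ge B_j\rho_j$, and $B_j$ has distribution function $F_{x_j}$.

It suffices to analyze any one rule by which the user could select a provider. Write $B_j=F_{x_j}^{-1}(U_j)$, using extra randomness at atoms, where the $U_j$ are independent, uniform on $(0,1)$, and independent of all the $\rho_j$. If $\sum_jx_j<1$, add a dummy provider with the missing weight, its own uniform variable, and rate zero. Select the $j$ that maximizes $U_j^{1/x_j}$. Then
$$\Pr\big[j\text{ is selected and }U_j^{1/x_j}\le s\big]=x_js\qquad(0\le s\le1).$$
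So $j$ is selected with probability $x_j$. Given this event, $B_j$ has distribution function $F_{x_j}^{1/x_j}$, and $\rho_j$ keeps its law and its independence of $B_j$. By (2) and (1),
$$\mathbb E[\varphi(B_j)\mid j\text{ selected}]=\varphi(\tau)-\int_0^\tau t^{-\alpha}F_{x_j}(t)^{1/x_j}dt\ \ge\ \varphi(\kappa_\alpha).$$

For fixed $\rho>0$, $\varphi(B\rho)$ is an increasing affine function of $\varphi(B)$. Jensen's inequality for $h_i$ therefore gives
$$\mathbb E[u_i(B_j\rho)\mid j\text{ selected}]\ge u_i(\kappa_\alpha\rho).$$
This is trivial for $\rho=0$. Averaging over $\rho_j$ and $j$ completes the proof. ∎

## IV. Analysis of the Competition Games

In this section Assumption 2 holds with $\alpha=1$, so that $s\mapsto u_i(e^s)$ is convex. Each user has a free fallback rate $b_i\in(0,\bar r_i]$, and $u_i$ is constant on $[0,b_i]$.

### A. Direct competition

Suppose that providers first commit to rate vectors and then compete in prices for each user. In the price stage we take the usual Bertrand outcome. A provider with the best rate wins the user, and collects the difference between the utilities of the best and second-best rates.

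**Proposition 4.** *Every social optimum is a pure equilibrium of this game. Every pure equilibrium has $W\ge\mathrm{OPT}(1/4)$, and the constant $1/4$ is tight.*

The proof, in Appendix B, adapts the argument of Vetta [4]. Efficient equilibria therefore survive when splitting is forbidden, but inefficient ones appear.

### B. Competition among resellers

Now let $K\ge4$ resellers share the network of each provider.

In Stage I, each reseller of provider $j$ files a schedule $r\in R_j$ and a tariff vector $g$ with $0\le g\le r$. The airtime of each provider is then divided among its resellers by an independent draw from the Dirichlet distribution with parameters $(1/K,\dots,1/K)$. A reseller with share $a$ offers user $i$
$$\text{the rate } ar_i\quad\text{at the price}\quad u_i(ar_i)-u_i(ag_i).$$
For logarithmic utilities above the fallback rate, this price is the flat fee $w_i\ln(r_i/g_i)$.

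In Stage II, an offer leaves the user the payoff $u_i(ag_i)$. The user accepts the offer with the largest $ag_i$ if this exceeds $b_i$, and otherwise keeps the fallback. The delivered rates are feasible by convexity. Resellers maximize expected revenue.

A *coarse correlated equilibrium* is a distribution over Stage I choices under which no reseller gains by switching to a fixed choice. Pure and mixed Nash equilibria are special cases. Let $D=\max_i\ln(\bar r_i/b_i)$ and
$$\lambda=-\ln(1-K^{-1/2}),\qquad \gamma=\frac{\pi\,e^{D/K}}{(K-\sqrt K)\sin(\pi/K)} .$$

**Theorem 5.** *The game has a mixed Nash equilibrium, and every coarse correlated equilibrium satisfies*
$$\mathbb E W\ge\mathrm{OPT}(e^{-\gamma-\lambda}).$$
*In particular, $K=O(D/\varepsilon+1/\varepsilon^2)$ resellers per provider guarantee $\mathrm{OPT}(1/e-\varepsilon)$, for any numbers of users and providers.*

*Proof.* The strategy sets are compact. For any choices, ties between positive values $ag_i$, or between such a value and $b_i$, have probability zero. Expected revenues are thus continuous by bounded convergence, and Glicksberg's theorem [5] gives a mixed equilibrium.

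For the bound, let $r^*$ attain $\mathrm{OPT}(e^{-\gamma-\lambda})$ and serve each user from at most one provider. For each reseller of provider $j$, consider the unilateral deviation to $(r^{*j},e^{-\gamma}r^{*j})$.

Fix all Stage I choices, a draw of the shares, and a user $i$ with $\rho=r^{*j}_i>0$. Let $m_i$ be the maximum of $b_i$ and all the values $ag_i$ offered to $i$. The user's payoff is $u_i(m_i)$. Write $V(s)=u_i(e^s)$, $\mu=\ln m_i$, and $z=\ln\rho$.

To evaluate the deviation of reseller $k$ of provider $j$, replace its share $a_k$ by an independent copy $a'$, and multiply the other shares at $j$ by $(1-a')/(1-a_k)$. The new shares have the original distribution, because $a_k$ is independent of the relative sizes of the other shares. With the new shares, every rival value $ag_i$ is at most $m_i/(1-a_k)$.

At least $K-\sqrt K$ resellers of $j$ have $a_k\le K^{-1/2}$. Such a reseller wins user $i$ by deviating whenever
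$$s:=\ln a'+z-\gamma>\mu+\lambda,$$
and it then earns $V(s+\gamma)-V(s)$ from that user. On this event $a'>b_i/\rho\ge e^{-D}$. Since $a'$ has the $\mathrm{Beta}(1/K,1-1/K)$ law, the density of $\ln a'$ there is
$$\frac{\sin(\pi/K)}{\pi}\Big(\frac{a'}{1-a'}\Big)^{1/K}\ \ge\ \frac{1}{\gamma\,(K-\sqrt K)} .$$

Suppose that $\mu+\lambda\le z-\gamma$. Averaged over $a'$, the revenues from user $i$ in the $K$ separate deviations add up to at least
$$\frac1\gamma\int_{\mu+\lambda}^{z-\gamma}\big(V(s+\gamma)-V(s)\big)ds\ \ge\ V(z-\gamma)-V(\mu+\lambda)\ \ge\ V(z-\gamma-\lambda)-V(\mu).$$
Both steps use the convexity of $V$. The last expression equals $u_i(e^{-\gamma-\lambda}\rho)-u_i(m_i)$. If $\mu+\lambda>z-\gamma$, or if $\rho=0$, this quantity is nonpositive and so remains a lower bound.

Now sum over users and take expectations. At equilibrium, the total expected revenue is at least the sum of the deviation revenues, which is at least
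$$\mathrm{OPT}(e^{-\gamma-\lambda})-\mathbb E\sum_iu_i(m_i).$$
Welfare is the sum of revenues and user payoffs, and the theorem follows. ∎

Section VI shows that no protocol with subexponential communication can guarantee $\mathrm{OPT}(1/e+\varepsilon)$ in this setting, even if all parties cooperate.

## V. Primal-Dual Algorithm

### A. The algorithm

Let $\alpha\ge0$ be arbitrary. Put $\Delta_i=u_i(\bar r_i)-u_i(0)$ and $v_i(t)=u_i(\kappa_\alpha t)-u_i(0)$, and ignore users with $\Delta_i=0$. Fix an accuracy $\delta\in(0,1)$, and let $\eta=\delta/J^2$ and $T=\lceil2/(\eta\delta)\rceil$.

Each user keeps a requested surplus $s_i$, initially zero. The following two steps are repeated $T$ times.

1. Each provider picks a plan $(S,r)$ that maximizes $\sum_{i\in S}(v_i(r_i)-s_i)$, and announces $S$.
2. Each user counts the number $n_i$ of announced sets that contain it, and replaces $s_i$ by $\big(s_i+\eta\Delta_i(n_i-1)\big)^+$.

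The announced sets determine the $s_i$, so a round costs $IJ$ bits. At the end, $\xi_j$ picks the plan of a uniformly random round with probability $1/(1+\delta)$, and the empty plan otherwise. The providers then round as in Section III-C.

### B. Performance

**Theorem 6.** *Under Assumptions 1 and 2, the algorithm stops after $O(J^2/\delta^2)$ rounds and achieves*
$$\mathbb EW\ge\mathrm{OPT}(\kappa_\alpha)-2\delta\sum_i\Delta_i .$$

*Proof.* We use the standard dual subgradient analysis, and write $\langle\cdot\rangle$ for the average over rounds. No provider selects $i$ when $s_i>\Delta_i$, so $s_i\le2\Delta_i$ throughout. Summing the updates gives
$$\langle n_i\rangle\le1+2/(\eta T)\le1+\delta .$$
Hence the $\xi_j$ form a lottery. Squaring the updates and summing gives
$$\langle s_i(n_i-1)\rangle\ge-\eta\Delta_iJ^2/2=-\delta\Delta_i/2 .$$

Let $P=\mathrm{OPT}(\kappa_\alpha)-\sum_iu_i(0)$, so that $0\le P\le\sum_i\Delta_i$. In every round, each provider could have picked its part of an optimal profile. The chosen plans $(S^j,r^j)$ therefore satisfy
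$$\sum_j\sum_{i\in S^j}v_i(r^j_i)\ge P+\sum_is_i(n_i-1).$$
Averaging over rounds and applying Theorem 3 gives
$$\mathbb EW-\sum_iu_i(0)\ge\frac{P-\frac\delta2\sum_i\Delta_i}{1+\delta}\ge P-2\delta\sum_i\Delta_i .\qquad∎$$

*Proof of Theorem 1(a).* The providers first announce their peak rates. Let $\zeta=\varepsilon/2$ and $b_i=\zeta\bar r_i/I$, and run the algorithm with $u_i(t)=w_i\varphi(\max\{t,b_i\})$. Then $\mathrm{OPT}(\kappa_\alpha)\ge\varphi(\kappa_\alpha M^*)$. Moreover,
$$\sum_i\Delta_i\le\begin{cases}I\,\varphi(M^*),&\alpha<1,\\ \ln(I/\zeta),&\alpha=1,\\ (I/\zeta)^{\alpha-1}|\varphi(M^*)|,&\alpha>1.\end{cases}$$
The first case holds because any one user can be given its peak rate. The third holds because no user can exceed its peak rate. So some $\delta=1/\mathrm{poly}(I)$ gives $\mathbb EW\ge\varphi((1-\zeta)\kappa_\alpha M^*)$.

Each provider now runs its output for a fraction $1-\zeta$ of the time. For each user $i$, a provider attaining $\bar r_i$ also reserves a fraction $\zeta/I$ for that user. The user's best offer is then at least $(1-\zeta)\max\{y_i,b_i\}$. Since $M$ is homogeneous in the rates and $\varphi^{-1}$ is convex,
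$$\mathbb EM\ge(1-\zeta)^2\kappa_\alpha M^*\ge(\kappa_\alpha-\varepsilon)M^*.\qquad∎$$

## VI. Optimality of the Guarantee

In this section all users have the utility $u(t)=\varphi(\max\{t,b\})$ for a small constant $b>0$. It dominates $\varphi$ and is $b^{-\alpha}$-Lipschitz.

### A. Uncoordinated providers

The first lemma bounds what a user can obtain from independent offers. Its proof is in Appendix C.

**Lemma 7.** *For every $\delta>0$ there are $b\in(0,1)$ and $J\ge2$ such that any independent $Y_1,\dots,Y_J\in[0,1]$ with means $1/J$ satisfy*
$$\mathbb E\,u(\max_jY_j)\le\varphi(\kappa_\alpha)+\delta.$$

Call a profile *$k$-sparse* if each provider's vector is the average of $k$ of its generating vectors, with repetitions allowed.

**Lemma 8.** *Suppose that the regions are generated by $0/1$ vectors and that each user can be served by at most $J$ providers. For every profile there is a $k$-sparse profile whose value of $W/I$ is smaller by at most $Jb^{-\alpha}/\sqrt k$.*

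*Proof.* Dominate each provider's vector by a convex combination of its generators. Replace it by the average of $k$ independent samples from that combination. Each sampled rate differs from its mean by at most $1/\sqrt k$ in expectation, and the Lipschitz bound finishes the proof. ∎

Fix $\delta>0$ with $\varphi(\kappa_\alpha)+3\delta\le\varphi(\kappa_\alpha+\varepsilon/2)$. Take $b$ and $J$ from Lemma 7, and take $k$ with $Jb^{-\alpha}/\sqrt k\le\delta$. Put $\Delta=u(1)-u(0)$.

### B. Communication

We follow the pattern of Nisan [6] and use the following result [7]. Suppose that a fixed number $J\ge2$ of parties hold sets $X_j\subseteq\{1,\dots,d\}$, which are promised either to be pairwise disjoint or to have an element in common. Deciding which is the case with bounded error requires $\Omega(d)$ bits. We may assume that the sets are nonempty, since each party can announce this with one bit.

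*Proof of Theorem 1(b).* Give each user an independent uniform label $\omega\in\{1,\dots,J\}^d$. Mode $\sigma\in\{1,\dots,d\}$ of provider $j$ gives rate $1$ to the users with $\omega_\sigma=j$, and rate $0$ to the others.

Consider a $k$-sparse profile in which no index $\sigma$ is used by two providers. The offers to a user depend on disjoint coordinates of its label, so they are independent with means $1/J$. By Lemma 7 and Hoeffding's inequality,
$$\Pr[W/I>\varphi(\kappa_\alpha)+2\delta]\le e^{-2\delta^2I/\Delta^2}.$$
There are at most $d^{kJ}$ such profiles. For some $d=2^{\Omega(I)}$ we can therefore fix public labels for which none of them exceeds this value.

Let $R_j$ be generated by the modes $\sigma\in X_j$.

- If the sets are pairwise disjoint, Lemma 8 shows that every profile has $W/I\le\varphi(\kappa_\alpha+\varepsilon/2)$.
- If they have a common element $\sigma$, the providers can all use mode $\sigma$. Every user then gets rate $1$, so $M^*=1$.

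In the second case, a protocol with $\mathbb EM\ge\kappa_\alpha+\varepsilon$ produces $W/I\ge\varphi(M)>\varphi(\kappa_\alpha+3\varepsilon/4)$ with probability at least $\varepsilon/4$. The providers can tell this outcome from the first case by exchanging their rates to constant precision, which takes $O(I)$ bits. A constant number of repetitions then decides disjointness. The protocol must therefore use $2^{\Omega(I)}$ bits. ∎

Since $u$ is bounded on $[0,1]$, the same argument rules out the guarantee $\mathbb EW\ge\mathrm{OPT}(\kappa_\alpha+\varepsilon)$. Thus the limiting constants in Theorems 5 and 6 are optimal as well.

### C. Computation

We use the following form of Feige's theorem [8], stated in [9, Proposition 3.2]. An instance is a $J$-uniform hypergraph with maps $\pi_{e,v}:L\to\Sigma$ for all edges $e$ and vertices $v\in e$. A labeling assigns a label $\ell(v)\in L$ to each vertex. For every $J\ge2$ and $\delta'>0$ there are fixed finite alphabets $L$ and $\Sigma$ for which it is NP-hard to distinguish two cases.

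- *Yes:* Some labeling makes the $J$ values $\pi_{e,v}(\ell(v))$ equal on every edge.
- *No:* Under every labeling, at most a fraction $\delta'$ of the edges have two equal values.

*Proof of Theorem 1(c).* Take $\delta'=\delta/(k^2\Delta)$. The providers are the vertices. The users are the pairs $(e,\omega)$, where $e$ is an edge and $\omega:\Sigma\to e$ is any map. Mode $\ell\in L$ of provider $v$ gives rate $1$ to the users with $v\in e$ and $\omega(\pi_{e,v}(\ell))=v$, and rate $0$ to the others.

In the Yes case, the labeling gives every user rate $1$, so $M^*=1$.

In the No case, consider a $k$-sparse profile, which gives each vertex a list of $k$ labels. Call an edge *bad* if the projected lists of two of its vertices intersect. A labeling drawn at random from the lists produces two equal values on a bad edge with probability at least $1/k^2$. So at most a fraction $k^2\delta'$ of the edges are bad.

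Lemma 7 applies to a uniformly random user of any other edge. Hence the $k$-sparse profile has $W/I\le\varphi(\kappa_\alpha)+2\delta$. Lemma 8 then gives $M^*\le\kappa_\alpha+\varepsilon/2$, which proves the gap. ∎

## VII. Numerical Values and Discussion

| $\alpha$ | $0$ | $1/2$ | $1$ | $2$ | $3$ | $\to\infty$ |
|---|---|---|---|---|---|---|
| $\kappa_\alpha$ | $0.632$ | $0.485$ | $0.368$ | $0.250$ | $0.192$ | $\sim1/\alpha$ |

Stronger fairness is harder to coordinate, and no constant guarantee survives in the max-min limit. Since $\kappa_\alpha\to1/e$ as $\alpha\to1$, the constant $1/e$ remains optimal when relative risk aversion is required to be strictly below one, as in [1].

Our benchmark is the best outcome without splitting. Free splitting cannot serve as a benchmark in this model. If $R_j=[0,1]^I$ for all $j$, then every user obtains rate $J$ by splitting and rate $1$ otherwise.

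The results have three limits of scope. Interference between different providers must be absent or treated as fixed noise. Step 1 of the algorithm is a scheduling problem inside one provider, and its computational cost depends on how that provider's region is described. Finally, the impossibility results use simultaneous transmissions, so they do not apply to the orthogonal regions of Example 1.

## VIII. Related Work

Fair association of users with base stations has been studied extensively; see, for example, [10]–[14]. The guarantees in that literature rely on a specific model of sharing within a cell, usually the orthogonal one. For instance, [14] obtains $1/4$ of the optimal weighted geometric mean with a distributed greedy algorithm. For $\alpha>1$ the orthogonal problem is $\ell_\alpha$ load balancing on unrelated machines, where better constants than ours are available; see [15] and its references.

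The closest results for general regions come from combinatorial auctions. If utilities are nonnegative and vanish at zero, a provider's value for a set of users is fractionally subadditive. For such valuations, the optimal welfare ratio with polynomial communication is $1-1/e$ [16], [17]. Our constant at $\alpha=0$ is thus the known one, and our lotteries are solutions of the configuration linear program used there. For $\alpha<1$ those results give the rate guarantee $(1-1/e)^{1/(1-\alpha)}$, which tends to zero as $\alpha\to1$. They do not apply for $\alpha\ge1$. Work on Nash welfare with indivisible goods, such as [18], studies a different objective, in which the geometric mean is taken over the bundles and not over the assigned objects.

The factors $e$, $4$, and $(p+1)^{1+1/p}$ are known thresholds for minimum entropy set cover [19], min-sum set cover [20], and its $\ell_p$ version [21]. They equal $1/\kappa_\alpha$ at $\alpha=1$, $2$, and $p+1$. Our slices have expected density proportional to $1/t$, which parallels the rounding kernel of [21]. Those problems ask for one global cover or ordering, whereas here every provider must meet its own airtime budget with certainty. Lemma 2 is what makes this possible.

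The proof of Theorem 5 is a smoothness argument in the style of Syrgkanis and Tardos [22], who obtained $1-1/e$ for simultaneous first-price auctions. The labels in Section VI are Feige's partition systems [8]. Comparisons with Poisson variables in convex order were used for coverage problems in [9] and [23].

## IX. Conclusions and Future Work

We have determined, for every $\alpha$, the fraction of the optimal $\alpha$-fair rate that can be guaranteed when users cannot split and providers have arbitrary convex rate regions. For elastic demand, competition among resellers with random shares of airtime approaches this limit at every equilibrium.

It remains open whether a similar game attains $\kappa_\alpha$ for all $\alpha$. It also remains open to find the exact polynomial-time threshold for orthogonal resources, with one or several frequency bands per provider.

## Appendix A: Proof of Lemma 2

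Write $z=1-x$. We use the identity
$$-\ln(ez^{1/x})=\sum_{k\ge1}\frac{x^k}{k+1}\qquad(0<x<1). \tag{3}$$
We also use the following theorem on joint mixability.

**Theorem (Wang and Wang [24]).** *Consider finitely many distributions with nonincreasing densities on supports $[l_n,l_n+L_n]$ and with means $\mu_n$. If $\sum_n(\mu_n-l_n)\ge\max_nL_n$, then they have a coupling whose sum is constant.*

The other half of the mean condition in [24] is automatic here, because $\mu_n-l_n\le L_n/2$. An unbounded density reduces to a bounded one by averaging it near $l_n$ and taking a weak limit.

### 1. A reference sequence for $\alpha\ge1$

We construct $A_n\in[0,1]$ with $\sum_nA_n\le\alpha$, and set $a_n=A_n/\alpha$. With $N$ and $F_x$ defined from the $A_n$, inequality (2) becomes
$$\int_0^1t^{-\alpha}F_x(t)^{1/x}dt\le1. \tag{4}$$

Let $\theta=e^{-1/\alpha}$ and $q=\alpha-1$. Put $m=1$ if $\alpha\le3/2$, $m=2$ if $3/2<\alpha<2$, and $m=\infty$ if $\alpha\ge2$. Define a reference sequence $A_1^*\ge A_2^*\ge\cdots$ as follows.

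- For $n\le m$, the variable $A_n^*$ has density $\alpha/t$ on $[\theta^n,\theta^{n-1}]$.
- If $m<\infty$, take a unit-rate Poisson process $\Gamma_1<\Gamma_2<\cdots$. The remaining terms are the points $\theta^me^{-\Gamma_k}$, each listed twice with probability $q$ and once otherwise, independently.

The variable $e^{-\Gamma_k}$ has density $(\ln(1/t))^{k-1}/(k-1)!$ on $(0,1)$. Each $A^*_n$ with $n>m$ is a mixture of scaled copies of these variables. Hence every $A_n^*$ has a nonincreasing density on its support.

The number $N^*(t)$ of terms above $t$ has mean $\alpha\ln(1/t)$. Integrating over $t\in(0,1)$ shows that the means $\mu_n$ of the $A_n^*$ sum to $\alpha$.

### 2. Meeting the budget with certainty

We check that the supports satisfy $\sum_nl_n+\max_nL_n\le\alpha$.

- For $m=1$, the left side is $\max\{1,2\theta\}$. This is at most $\alpha$, since $\alpha e^{1/\alpha}\ge e$.
- For $m=2$, we have $\theta^2<1/e<1-\theta$. The left side is $1+\theta^2<3/2$.
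- For $m=\infty$, the inequality $1/(e^y-1)\le1/y-1/2+y/12$ bounds the left side by $\alpha-\frac12+\frac1{24}+1-e^{-1/2}<\alpha$.

Thus $\sum_n(\mu_n-l_n)\ge\max_nL_n$. Apply the theorem to the first $n_0$ laws together with the uniform law on $[0,\,2\sum_{n>n_0}(\mu_n-l_n)]$. For large $n_0$ its hypothesis holds, and the constant sum is at most $\alpha$.

Discard the extra variable, pad with zeros, and take a subsequential weak limit in $[0,1]^{\mathbb N}$ as $n_0\to\infty$. We obtain variables $A_n$, each distributed as $A_n^*$, with $\sum_nA_n\le\alpha$ almost surely.

This change of coupling can only decrease $F_x$. Because the reference sequence is sorted, every integer $k\ge1$ satisfies
$$\mathbb E(N(t)-k)^+\le\sum_{n>k}\Pr[A_n>t]=\mathbb E(N^*(t)-k)^+ .$$
Also $\mathbb EN(t)=\mathbb EN^*(t)$. The identity
$$z^N=1-xN+x^2\sum_{k\ge1}z^{k-1}(N-k)^+$$
now gives $F_x(t)\le\mathbb Ez^{N^*(t)}$.

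### 3. The integral for $\alpha\ge1$

For $\theta^m<t\le1$, write $\alpha\ln(1/t)=n+p$ with $n$ an integer and $0\le p<1$. Then
$$F_x(t)\le z^n(1-xp)\le t^{\alpha x}. \tag{5}$$
So the integrand in (4) is at most $1$ on this interval. This settles the case $m=\infty$.

For $m<\infty$ and $t=\theta^me^{-y}$ with $y\ge0$,
$$F_x(t)\le z^m\exp\big(-y[1-(1-q)z-qz^2]\big)=z^me^{-xy(\alpha-qx)} . \tag{6}$$
Consequently,
$$\int_0^{\theta^m}t^{-\alpha}F_x(t)^{1/x}dt\le\theta^m\,\frac{(ez^{1/x})^m}{1-qx}.$$
We have $q<1$ and $q\le m/2$, so $q^k/k\le m/(k+1)$ for all $k\ge1$. By (3), the last fraction is at most $1$. It is zero when $x=1$. This proves (4).

### 4. The case $\alpha<1$

Let $\beta=1-\alpha$, so that $c=e^{-\beta}$. With probability $\beta$, use a single slice of length $1$. Otherwise use the slicing constructed in this appendix for the parameter $1$.

For $t=e^{-y}$ with $0<y<1$, (5) gives $F_x(t)\le1-x(\beta+\alpha y)$. Hence $t^{-\alpha}F_x(t)^{1/x}\le c$ on $(1/e,1)$.

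For $t=e^{-1-y}$ with $y\ge0$, (6) gives $F_x(t)\le zf(y)$, where $f(y)=\beta+\alpha e^{-xy}$. Therefore
$$\int_0^{1/e}t^{-\alpha}F_x(t)^{1/x}dt\le cz^{1/x}Q,\qquad Q=\int_0^\infty e^{-\beta y}f(y)^{1/x}dy .$$
It remains to show that $ez^{1/x}Q\le1$, and we may assume $x<1$.

Since $f'=-x(f-\beta)$, integrating the derivative of $e^{-\beta y}f^{1/x}$ gives
$$(1+\beta)Q=1+\int_0^\infty\beta e^{-\beta y}\big(f^{1/x}\big)^zdy\le1+(\beta Q)^z .$$
The last step is Jensen's inequality. It follows that
$$Q\le1+\max_{s\ge0}(s^z-s)=1+xz^{z/x}\le1+\frac{x}{1+z}=\frac1{1-x/2}.$$
Here $z^{z/x}\le1/(1+z)$ because $z\ln(1/z)\ge zx\ge x\ln(1+z)$. Finally, (3) gives $ez^{1/x}\le1-x/2$ by comparing power series. ∎

## Appendix B: Proof of Proposition 4

The revenue of provider $j$ equals $W$ minus the welfare obtained after setting $r^j=0$. The subtracted term does not depend on $r^j$. A profile is therefore an equilibrium exactly when no single provider can raise $W$. In particular, every social optimum is an equilibrium.

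Let $r$ be an equilibrium with rates $y_i$. Let $r^*$ attain $\mathrm{OPT}(1/4)$, with rates $\rho_i$. Assign each user to one best provider under $r$, and to one under $r^*$.

Suppose that provider $j$ switches to $(r^j+r^{*j})/2$. Its users under $r$ keep at least $y_i/2$, and all other users keep at least $y_i$. Its users under $r^*$ get at least $\rho_i/2$. Summing the resulting changes in $W$ over $j$ gives
$$0\ge\sum_i\Big[\big(u_i(\rho_i/2)-u_i(y_i)\big)^++u_i(y_i/2)-u_i(y_i)\Big].$$
The first two terms in the bracket add up to at least $u_i(\rho_i/4)$. This follows from monotonicity if $y_i\ge\rho_i/2$, and from the convexity of $u_i(e^s)$ otherwise. Hence $W\ge\mathrm{OPT}(1/4)$.

For tightness, take Example 1 with two users and two providers. Let $Q_j=1$, $c_{jj}=1/4$, $c_{ij}=1$ for $i\ne j$, and $u_i(t)=\ln\max\{t,1/16\}$. Suppose that provider $j$ gives all of its time to user $j$, so that $e^W=1/16$. If one provider moves a fraction $a$ of its time to the other user, then
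$$e^W=\max\{(1-a)/4,\,1/16\}\cdot\max\{a,\,1/4\}\le1/16 .$$
This profile is therefore an equilibrium. Both users get rate $1/4$, while the optimum gives both rate $1$. ∎

## Appendix C: Proof of Lemma 7

Let $Y=\max_jY_j$, $p_j(t)=\Pr[Y_j>t]$, and $\Lambda=\sum_jp_j$. Then $\int_0^1\Lambda=1$. For $t\ge b$, Markov's inequality gives $p_j(t)\le1/(Jb)$. By independence,
$$\Pr[Y\le t]=\prod_j(1-p_j(t))\ge e^{-\Lambda(t)}-\sum_jp_j(t)^2\ge e^{-\Lambda(t)}-\frac1{Jb^2}.$$

Let $G(t)=\min\{1,ct^\alpha\}$. Convexity of the exponential gives $e^{-\Lambda}\ge G\,(1-\ln G-\Lambda)$. Since $t^{-\alpha}G(t)\le c$, we obtain
$$
\begin{aligned}
\mathbb E\,u(Y)&=\varphi(1)-\int_b^1t^{-\alpha}\Pr[Y\le t]\,dt\\
&\le\varphi(1)-\int_b^1t^{-\alpha}G\,(1-\ln G)\,dt+c+\frac{1}{Jb^{\alpha+2}} .
\end{aligned}
$$
By (1), the last integral tends to $\varphi(1)-\varphi(\kappa_\alpha)+c$ as $b\to0$. Choose $b$ small and then $J$ large. ∎
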